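\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\RE}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\II}{\mathcal I}
\newcommand{\NN}{\mathcal N}
\newcommand{\Hecke}{\mathfrak H}
\title{Multifractal analysis of Davenport series and of Hecke's function}
\author{Claude}
\date{Autonomous unpublished manuscript}
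\begin{document}
\maketitle
\begin{abstract}
We study the pointwise regularity of the Davenport series $\sum_n a_n\psi(n\cdot x)$, where $\psi$ is the sawtooth function and $x\in\R^d$. Let $\gamma$ be the infimum of the numbers $\lambda>0$ for which $\sum_n|n||a_n|^\lambda$ converges. When $0<\gamma<1+1/d$, we prove that the H\"older exponent is $1/\gamma$ almost everywhere and that the points with exponent $u$ form a set of Hausdorff dimension $d-1+\gamma u$ for $0\le u\le1/\gamma$. Nothing is assumed about the support or the signs of the coefficients. The threshold is optimal: every $\gamma\ge1+1/d$ is attained by a series whose exponent vanishes identically, although the upper bound given by its jumps is $1/\gamma$ almost everywhere. For Hecke's function $\sum_n n^{-s}\psi(nx)$, we obtain the exponent at every point and the full spectrum whenever $\RE s>1$. This settles the range $1<\RE s<2$, left open by Jaffard. We also compute the full spectrum of its multivariate analogues, and that of an explicit family for which it is discontinuous.
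\end{abstract}

\noindent Keywords: Davenport series; Hecke's function; pointwise H\"older regularity; multifractal spectrum; Hausdorff dimension.\\
\noindent 2020 MSC: 26A16; 28A80, 11J83, 11K55.

\section*{Introduction}
Series of dilated sawtooth functions go back to Riemann and are among the oldest examples of functions with a dense set of discontinuities. Let $\psi(t)=t-\lfloor t\rfloor-1/2$ for $t\notin\Z$, and $\psi(t)=0$ for $t\in\Z$. Hecke \cite{Hecke} considered
\[
 \Hecke_s(x)=\sum_{n\ge1}\frac{\psi(nx)}{n^s},
\]
and Davenport \cite{Davenport} allowed general coefficients. The multifractal analysis of these series was undertaken by Jaffard \cite{J97,J04} and extended to several variables by Durand and Jaffard \cite{DJ}. Lacunary examples arise from space-filling functions \cite{JN}, and they have recently served as models for bivariate multifractal analysis \cite{JLZ}.

Here we consider absolutely convergent series
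\[
 f(x)=\sum_n a_n\psi(n\cdot x),\qquad x\in\R^d,
\]
with frequencies $n\in\Z^d$. Such a function jumps across rational hyperplanes. Comparing the jumps with their distances to $x$ gives an upper bound $H(x)$ for the H\"older exponent at $x$. Lower bounds are harder, because many small jumps, or the slopes that compensate them, may add up to an oscillation much larger than any single jump. The bound $H$ is known to be attained when the frequencies are sparse and the jumps do not cancel \cite{DJ}. The spectrum of $\Hecke_s$ is known for $\RE s\ge2$. For $1<\RE s<2$, Jaffard determined it at exponents up to $\RE s-1$ and left the rest open \cite{J04,J12}. In Section~9 of \cite{DJ}, Durand and Jaffard ask when the bound $H$ is optimal, and whether a simple condition on the coefficients ensures that the spectrum is linear.

We give such a condition in terms of the index
\[
 \gamma=\inf\Bigl\{\lambda>0:\sum_n|n|\,|a_n|^\lambda<\infty\Bigr\}.
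\]
If $0<\gamma<1+1/d$, the exponent equals $H=1/\gamma$ almost everywhere, and the spectrum is $d-1+\gamma u$ on $[0,1/\gamma]$ (Theorem~\ref{thm:main}). The index alone does not decide whether larger exponents occur on a null set. They do not occur for Hecke's function or for its multivariate analogues, so we obtain the full spectra of these functions in the whole range of absolute convergence (Corollary~\ref{cor:examples}). For $\Hecke_s$, a separate argument gives the exponent at every point (Theorem~\ref{thm:hecke}).

The threshold $1+1/d$ is optimal in every dimension. For each $\gamma\ge1+1/d$ there is a series of index $\gamma$ whose exponent is identically zero, while $H=1/\gamma$ almost everywhere (Proposition~\ref{prop:critical}). In one variable, the same construction gives spectra made of two segments separated by a jump (Proposition~\ref{prop:family}).

The scheme of the proofs resembles that of Nicolay's study \cite{Nicolay} of Takagi-type functions built on beta-expansion cylinders. In that work, each cell $I$ of a partition carries a known oscillation. The exponent at $x$ is found by comparing it with
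\[
 |I|+\dist(x,I)
\]
over all cells, whether or not they contain $x$. The spectrum then follows by counting cells, applying the mass transference principle of Beresnevich and Velani \cite{BV}, and discarding a set of zero Hausdorff measure. For a Davenport series the cells are not given in advance, and an unbounded number of terms act at the same place and scale. Our main estimate, Proposition~\ref{prop:block}, counts the cubes on which these terms produce a large oscillation. In Section~\ref{sec:family} the relevant cells can be located in the gaps between Farey fractions. This leads to a pointwise formula of the same type as in \cite{Nicolay}, with positivity of the slopes in place of concavity.

L\'evy processes \cite{J99} and L\'evy fields \cite{DJLevy} have spectra of the form found in Theorem~\ref{thm:main}, with the Blumenthal--Getoor index in place of $\gamma$. We take from these works the grouping of terms by size. Their estimates rest on independence, which is not available here. We use instead the approximation of $\psi$ due to Vaaler \cite{Vaaler}, and the divisor bound that underlies the Sobolev estimates of \cite{J04,DJ}. Section~\ref{sec:comparison} compares our results with those of Durand and Jaffard. A 2025 preprint entitled \emph{Pointwise regularity and multifractal analysis of pure jump series} is cited in \cite{Ahn}; we have not seen it.

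\section{The series and their jumps}\label{sec:jumps}
Throughout, $|x|$ is the maximum norm on $\R^d$, distances refer to this norm, and $|I|$ is the side length of a cube $I$. We write $e(t)=e^{2\pi it}$ and denote the M\"obius function by $\mu$. The notation $X\lesssim Y$ stands for $X\le CY$, and $X\asymp Y$ for $X\lesssim Y\lesssim X$. The constant may depend on $d$, on the series, on fixed exponents and, in pointwise estimates, on the point considered. It never depends on a scale or a summation index.

Let $\Lambda$ be the set of nonzero vectors of $\Z^d$ whose first nonzero coordinate is positive, and put $\Lambda_Q=\{n\in\Lambda:Q\le|n|<2Q\}$ for $Q\ge1$. Since $\psi$ is odd, it suffices to consider series
\begin{equation}\label{eq:def}
 f(x)=\sum_{n\in\Lambda}a_n\psi(n\cdot x),\qquad a\in\ell^1(\Lambda),
\end{equation}
with complex coefficients. The H\"older exponent $h_f(x)$ is the supremum of the $u>0$ such that $f(y)-P(y-x)=O(|y-x|^u)$ near $x$, for some polynomial $P$ of degree less than $u$. Here and below, the supremum of an empty set of exponents is zero. The spectrum of $f$ is
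\[
 D_f(u)=\dim_H\{x\in\R^d:h_f(x)=u\},
\]
where $\dim_H\varnothing=-\infty$. Hausdorff measures are denoted by $\HH^\theta$.

For a nonzero $k\in\Z^d$, let $\tau(k)$ be the number of positive integers dividing all its coordinates. Then $\tau(k)\lesssim|k|^\kappa$ for every $\kappa>0$. There are exactly $\tau(k)$ ways of writing $k=ln$ with $l\in\Z$ and $n\in\Lambda$, so that
\begin{equation}\label{eq:divisor}
 \Bigl|\sum_{ln=k}c_{n,l}\Bigr|^2\le\tau(k)\sum_{ln=k}|c_{n,l}|^2
\end{equation}
for any numbers $c_{n,l}$.

For $q\in\Lambda$, let $\RR_q$ be the union of the hyperplanes $q\cdot x=p$, where $p\in\Z$ and $\gcd(p,q_1,\ldots,q_d)=1$. This set is $\Z^d$-periodic, so $\delta_q(x)=\dist(x,\RR_q)$ is at most $1/2$. Define the jump coefficients and the jump exponent by
\[
 A_q=\sum_{l\ge1}a_{lq},\qquad
 H(x)=\sup\{u>0:\exists C\ \forall q\in\Lambda,\ |A_q|\le C\delta_q(x)^u\}.
\]
In particular, $H$ vanishes on $\RR_q$ when $A_q\ne0$. The next lemma is due to Jaffard \cite{J97} and Durand--Jaffard \cite[Corollary~1]{DJ}, who express $H$ as a lower limit. We include the short proof.

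\begin{lemma}\label{lem:jump}
For every $x\in\R^d$, one has $h_f(x)\le H(x)$.
\end{lemma}
\begin{proof}
Suppose that $|f(y)-P(y-x)|\le C|y-x|^u$ for $|y-x|<r$. Let $q$ satisfy $\delta_q(x)<r$, and consider a hyperplane $q\cdot z=p$ of $\RR_q$ nearest to $x$. For a dense set of points $z$ of this hyperplane, $n\cdot z\notin\Z$ whenever $n\in\Lambda$ is not proportional to $q$. If $n$ is proportional to $q$, coprimality shows that $n\cdot z\in\Z$ exactly when $n=lq$ for an integer $l\ge1$. By dominated convergence, $f(z-tq)-f(z+tq)\to A_q$ as $t\downarrow0$. Since $P$ is continuous, $|A_q|\le2C|z-x|^u$ if $|z-x|<r$, and therefore $|A_q|\le2C\delta_q(x)^u$. If $\delta_q(x)\ge r$, then $|A_q|\le\|a\|_1r^{-u}\delta_q(x)^u$.
\end{proof}

For a sequence $c=(c_n)_{n\in\Lambda}$, set
\[
 \gamma(c)=\inf\Bigl\{\lambda>0:\sum_{n\in\Lambda}|n|\,|c_n|^\lambda<\infty\Bigr\}.
\]
Individual jump coefficients may vanish through cancellation. Below the value $2$, this has no effect on the index. The inversion formula in the proof comes from \cite{J04}.

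\begin{lemma}\label{lem:index}
If $\gamma(a)<2$, then $\gamma(A)=\gamma(a)$.
\end{lemma}
\begin{proof}
Let $\gamma(c)<\lambda<2$ and put $c_n^*=\sum_{l\ge1}|c_{ln}|$. Then $(c_n^*)^\lambda\lesssim\sum_l l|c_{ln}|^\lambda$. This follows from subadditivity if $\lambda\le1$, and from H\"older's inequality and the convergence of $\sum_l l^{-1/(\lambda-1)}$ if $\lambda>1$. Hence
\[
 \sum_n|n|(c_n^*)^\lambda\lesssim\sum_q|q|\,\tau(q)|c_q|^\lambda.
\]
For $\gamma(c)<\lambda'<\lambda$, we have $|c_q|\lesssim|q|^{-1/\lambda'}$. Thus $\tau(q)|c_q|^{\lambda-\lambda'}$ is bounded and the last series converges. We have shown that $c^*$ is finite and $\gamma(c^*)\le\gamma(c)$ whenever $\gamma(c)<2$.

Since $|A_q|\le a_q^*$, it follows that $\gamma(A)\le\gamma(a)$. Taking $c=a^*$ shows that $\sum_{l,m}|a_{lmn}|$ is finite. This justifies the inversion $a_n=\sum_l\mu(l)A_{ln}$, from which $|a_n|\le A_n^*$ and $\gamma(a)\le\gamma(A)$.
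\end{proof}

The sublevel sets of $H$ are sets of well approximable points with restricted denominators, of the kind studied by Borosh--Fraenkel \cite{BF} and Rynne \cite{Rynne}. We need their Hausdorff measure at the critical dimension, and obtain it from a second moment estimate of a standard type.

\begin{lemma}\label{lem:cover}
Let $\varepsilon>0$, let $S\subset\Lambda_Q$ have $K\ge1$ elements, and put $\eta=Q^\varepsilon/K$. Outside a subset of $[0,1]^d$ of measure $O(Q^{-\varepsilon/2})$, every $x\in[0,1]^d$ satisfies $|q\cdot x-p|<\eta$ for some $q\in S$ and $p\in\Z$ with $\gcd(p,q)=1$. The implied constant depends only on $d$ and $\varepsilon$.
\end{lemma}
\begin{proof}
Let $T(t)=\max\{0,1-|t|\}$, whose Fourier transform is $\widehat T(\xi)=\sin^2(\pi\xi)/(\pi\xi)^2$. The exceptional set is the zero set of
\[
 W(x)=\sum_{q\in S}\sum_{\gcd(p,q)=1}T\Bigl(\frac{q\cdot x-p}{\eta}\Bigr)
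 =\eta\sum_{q\in S}\sum_{m\mid q}\frac{\mu(m)}m
   \sum_{l\in\Z}\widehat T\Bigl(\frac{l\eta}m\Bigr)e\Bigl(\frac{l\,q\cdot x}m\Bigr),
\]
where we have used M\"obius inversion and Poisson summation. Fix $\kappa\in(0,1)$. Since $\sum_{m\mid q}\mu(m)/m\ge1/\tau(q)$, the mean of $W$ is $\gtrsim\eta KQ^{-\kappa}$.

The nonconstant part of $W$ is $\sum_{n\in\Lambda}\sum_{l\ne0}c_{n,l}e(l\,n\cdot x)$, where
\[
 c_{n,l}=\eta\sum_{m:\,mn\in S}\frac{\mu(m)}m\widehat T\Bigl(\frac{l\eta}m\Bigr).
\]
The integers $m$ in this sum lie in an interval of the form $[X,2X)$, so their reciprocals add up to at most $1$. The Cauchy--Schwarz inequality gives $|c_{n,l}|^2\le\eta^2\sum_m m^{-1}\widehat T(l\eta/m)^2$. Moreover, $\sum_{l\ne0}|l|^\kappa\widehat T(l\theta)^2\lesssim\theta^{-1-\kappa}$ for all $\theta>0$. By \eqref{eq:divisor}, the variance of $W$ is therefore at most
\[
 \sum_n\sum_{l\ne0}\tau(ln)|c_{n,l}|^2
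 \lesssim Q^\kappa\sum_{q\in S}\sum_{m\mid q}\eta\,(m/\eta)^\kappa
 \lesssim\eta KQ^{(d+3)\kappa},
\]
because $m/\eta\le2QK\lesssim Q^{d+1}$. By Chebyshev's inequality, the zero set of $W$ has measure $\lesssim Q^{(d+5)\kappa-\varepsilon}$. It remains to take $\kappa$ small.
\end{proof}

We use the mass transference principle \cite[Theorem~2]{BV} in the following form. Let $0<\theta<1$, and let $B(z_i,r_i)$ be a sequence of intervals with $r_i\to0$. If $\limsup_iB(z_i,r_i)$ has full Lebesgue measure in $\R$, then $\limsup_iB(z_i,r_i^{1/\theta})$ has infinite $\HH^\theta$ measure in every nonempty open interval.

\begin{proposition}\label{prop:H}
Suppose that $0<\gamma=\gamma(A)<\infty$, and let $U\subset\R^d$ be nonempty and open.
\begin{enumerate}
\item For $u\ge0$, one has $\dim_H\{H\le u\}\le d-1+\gamma u$.
\item For $0<u<1/\gamma$, one has $\HH^{d-1+\gamma u}(U\cap\{H\le u\})=\infty$.
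\item Almost everywhere $H=1/\gamma$, and $U$ meets a hyperplane on which $H=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $v>u$, $\lambda>\gamma$ and $r_q=|A_q|^{1/v}$. If $H(x)\le u$, then either $x$ belongs to $\bigcup_q\RR_q$, which has dimension $d-1$, or $\delta_q(x)<r_q$ for infinitely many $q$. For $0<r_q\le1$, the points of $[0,1]^d$ satisfying this inequality are covered by $O(|q|r_q^{1-d})$ cubes of side $r_q$. Since $\sum_q|q|r_q^{\lambda v}$ converges, $\dim_H\{H\le u\}\le d-1+\lambda v$. This proves the first assertion.

Now let $0<\lambda<\gamma$. For infinitely many powers of two $Q$, there is a nonempty set $S\subset\Lambda_Q$ on which $|A_q|\ge(Q\,\#S)^{-1/\lambda}$. Otherwise, for all large $Q$ and all $K$, the $K$th largest value of $|A_q|$ on $\Lambda_Q$ would be less than $(QK)^{-1/\lambda}$. For each $\lambda'>\lambda$, the set $\Lambda_Q$ would then contribute $O(Q^{1-\lambda'/\lambda})$ to $\sum_q|q||A_q|^{\lambda'}$, giving $\gamma\le\lambda$. By keeping a proportion at least $1/d$ of $S$, we may also arrange that the norm $|q|$ is attained at the same coordinate for all its elements.

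Apply this with $\lambda_k=\gamma(1-1/k)$ for $k\ge2$. We obtain sets $S_k\subset\Lambda_{Q_k}$ with $K_k$ elements, on which $|A_q|\ge(dQ_kK_k)^{-1/\lambda_k}$. Choose $Q_k\ge k$ so large that the exceptional set in Lemma~\ref{lem:cover}, for $S_k$ and $\varepsilon=1/k$, has measure at most $1/k$. Put $\rho_k=Q_k^{1/k}(Q_kK_k)^{-1}$. Then $\rho_k\to0$ and
\begin{equation}\label{eq:bigjumps}
 |A_q|\ge\rho_k^{1/\gamma+o(1)}\qquad(q\in S_k).
\end{equation}
Restrict $k$ to a subsequence along which the distinguished coordinate is fixed. Write $x=(t,y)$, where $t$ is this coordinate and $y\in\R^{d-1}$; the variable $y$ is absent if $d=1$. Let $E_k(y)$ be the locally finite set of $t$ such that $(t,y)\in\bigcup_{q\in S_k}\RR_q$. For $0<\theta\le1$, define
\[
 Z_\theta=\{(t,y):\dist(t,E_k(y))<\rho_k^{1/\theta}\text{ for infinitely many }k\}.
\]
By \eqref{eq:bigjumps}, we have $H\le\theta/\gamma$ on $Z_\theta$.

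The inequality of Lemma~\ref{lem:cover} implies $\dist(t,E_k(y))<\rho_k$, so $Z_1$ has full measure by periodicity and Fatou's lemma. Thus $H\le1/\gamma$ almost everywhere, and the reverse inequality holds almost everywhere by the first assertion. The hyperplanes on which $H=0$ accumulate at every point of the dense set $Z_1$. This proves the third assertion.

Finally, let $\theta=\gamma u\in(0,1)$. For almost every $y$, the section of $Z_1$ at $y$ has full measure. Keeping only the points of $E_k(y)$ in $[-k,k]$ does not change the upper limits and leaves a sequence of intervals whose radii tend to zero. By mass transference, the section of $Z_\theta$ at $y$ has infinite $\HH^\theta$ measure in every nonempty open interval. This proves the second assertion if $d=1$. If $d\ge2$, apply to $Z=U\cap Z_\theta$ the slicing inequality \cite[Theorem~7.7]{Mattila}
\[
 \int^*_{\R^{d-1}}\HH^\theta(\{t:(t,y)\in Z\})\,dy\lesssim\HH^{d-1+\theta}(Z).\qedhere
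\]
\end{proof}

\section{Oscillations on dyadic cubes}\label{sec:cubes}
For $j\ge0$, let $\DD_j$ be the family of closed dyadic cubes of side $2^{-j}$ contained in $[0,1]^d$. Write $\osc(g,I)=\sup_{x,y\in I}|g(x)-g(y)|$, and let $\|\cdot\|_2$ be the norm of $L^2([0,1]^d)$. We begin with two inequalities of Bernstein type.

\begin{lemma}\label{lem:sampling}
Let $R\ge2^j$, and let $P(x)=\sum_{|k|\le R}\widehat P(k)e(k\cdot x)$. Then
\begin{align}
 \sum_{I\in\DD_j}\sup_I|P|^2&\lesssim R^d\|P\|_2^2,\label{eq:sup}\\
 \sum_{I\in\DD_j}\osc(P,I)^2&\lesssim R^{d-1}\log(2R)\sum_k|k|\,|\widehat P(k)|^2.\label{eq:osc}
\end{align}
\end{lemma}
\begin{proof}
Choose $m\ge j$ with $R\le2^m<2R$. Replacing $\DD_j$ by $\DD_m$ can only increase the left-hand side of \eqref{eq:sup}. On a cube $J\in\DD_m$, the rescaled Sobolev inequality reads
\[
 \sup_J|P|^2\lesssim2^{md}\sum_{i=0}^d2^{-2mi}\int_J|\nabla^iP|^2.
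\]
Summation over $J$ and Parseval's identity give \eqref{eq:sup}.

Let $P_i$ be the part of $P$ with frequencies $2^i\le|k|<2^{i+1}$, for $1\le2^i\le R$. If $i\ge j$, then \eqref{eq:sup} gives $\sum_I\osc(P_i,I)^2\lesssim2^{id}\|P_i\|_2^2$. If $i<j$, apply \eqref{eq:sup} to the derivatives of $P_i$, with $2^j$ in place of $R$, to get
\[
 \sum_I\osc(P_i,I)^2\lesssim2^{-2j}2^{jd}2^{2i}\|P_i\|_2^2.
\]
In both cases the bound is at most a constant times $R^{d-1}2^i\|P_i\|_2^2$. There are $O(\log(2R))$ indices $i$, so the Cauchy--Schwarz inequality gives \eqref{eq:osc}.
\end{proof}

By Vaaler's theorem \cite[Theorem~18]{Vaaler}, for each integer $L\ge1$ there is a trigonometric polynomial $\psi_L(t)=\sum_{0<|l|\le L}\alpha_le(lt)$, with $|\alpha_l|\le(2\pi|l|)^{-1}$, such that
\begin{equation}\label{eq:vaaler}
 |\psi(t)-\psi_L(t)|\le\frac1{2L+2}\sum_{|l|\le L}\Bigl(1-\frac{|l|}{L+1}\Bigr)e(lt)\qquad(t\in\R).
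\end{equation}
The threshold $1+1/d$ comes from the following estimate.

\begin{proposition}\label{prop:block}
Let $S\subset\Lambda_Q$ have $K\ge1$ elements, and let $g(x)=\sum_{n\in S}c_n\psi(n\cdot x)$ with $|c_n|\le1$. For $1\le\lambda\le1+1/d$, $\varepsilon>0$, $j\ge0$ and $V>0$,
\[
 \#\{I\in\DD_j:\osc(g,I)>V\}\lesssim(2^jQ)^\varepsilon\,2^{j(d-1)}\,QK\,V^{-\lambda}.
\]
The implied constant depends only on $d$ and $\varepsilon$.
\end{proposition}
\begin{proof}
Denote the left-hand side by $\NN$. It suffices to treat the two extreme values of $\lambda$.

Let $m_n(I)$ be the number of hyperplanes $n\cdot x=p$, $p\in\Z$, that meet $I$. For a given $n$, there are $O(|n|)$ such hyperplanes meeting $[0,1]^d$, and each of them meets $O(2^{j(d-1)})$ cubes of $\DD_j$. The function $\psi(t)-t$ is a monotone step function with unit jumps at the integers. Hence
\begin{equation}\label{eq:hyperplanes}
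 \osc\bigl(\psi(n\cdot x)-n\cdot x,I\bigr)\le m_n(I),\qquad
 \sum_{I\in\DD_j}m_n(I)\lesssim|n|2^{j(d-1)}.
\end{equation}
The linear function $n\cdot x$ has oscillation at most $d|n|2^{-j}$ on each of the $2^{jd}$ cubes. Therefore $\sum_I\osc(g,I)\lesssim2^{j(d-1)}QK$, which proves the case $\lambda=1$.

Let now $\lambda=1+1/d$. For $V\le1$ the estimate follows from the preceding one, and for $V>K$ we have $\NN=0$. Assume that $1\le V\le K$, and set
\[
 L=\bigl\lceil\max\{2K/V,\,2^j/Q\}\bigr\rceil,\qquad R=2QL.
\]
Then $2^j\le R\lesssim2^jQ^{d+1}$, since $K\lesssim Q^d$. The trigonometric polynomials
\[
 P(x)=\sum_{n\in S}c_n\psi_L(n\cdot x),\qquad
 E(x)=\frac1{2L+2}\sum_{n\in S}\sum_{0<|l|\le L}\Bigl(1-\frac{|l|}{L+1}\Bigr)e(l\,n\cdot x)
\]
have frequencies of norm at most $R$. By \eqref{eq:vaaler}, at every point,
\[
 |g-P|\le\frac K{2L+2}+E\le\frac V4+|E|.
\]
Each cube counted by $\NN$ thus satisfies $\osc(P,I)+2\sup_I|E|>V/2$. For $\kappa>0$, inequality \eqref{eq:divisor} gives
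\[
 \sum_k|k||\widehat P(k)|^2\lesssim R^\kappa\sum_{n\in S}\sum_{l=1}^L\frac{|n|}l
 \lesssim R^\kappa QK\log(2R),\qquad
 \|E\|_2^2\lesssim R^\kappa\frac KL\lesssim R^{\kappa-1}QK.
\]
Apply \eqref{eq:osc} to $P$ and \eqref{eq:sup} to $E$, with $\kappa$ small in terms of $\varepsilon$. This yields
\begin{equation}\label{eq:count}
 \NN\lesssim(2^jQ)^\varepsilon R^{d-1}QK\,V^{-2}.
\end{equation}

If $2^j/Q\ge2K/V$, then $R\lesssim2^j$. The result follows from \eqref{eq:count}, because $V\ge1$ and $\lambda\le2$. Otherwise $R\lesssim QK/V$, and \eqref{eq:count} gives $\NN\lesssim(2^jQ)^\varepsilon(QK)^dV^{-d-1}$. We combine this with the trivial bound $\NN\le2^{jd}$:
\[
 \NN=\NN^{1-1/d}\NN^{1/d}\lesssim2^{j(d-1)}(2^jQ)^\varepsilon QK\,V^{-1-1/d}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:badcubes}
Let $\gamma(a)<\lambda<1+1/d$. There is a linear function $\ell$ such that, for all $v>0$ and $\varepsilon>0$,
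\[
 \#\{I\in\DD_j:\osc(f-\ell,I)>2^{-jv}\}\lesssim2^{j(d-1+\lambda v+\varepsilon)}\qquad(j\ge0).
\]
\end{corollary}
\begin{proof}
If $\lambda\le1$, then $\sum_n|n||a_n|$ converges, and we take $\ell(x)=\sum_na_n\,n\cdot x$. The numbers $m_n(I)$ are integers, so \eqref{eq:hyperplanes} and subadditivity give
\[
 \sum_{I\in\DD_j}\osc(f-\ell,I)^\lambda\le\sum_n|a_n|^\lambda\sum_{I\in\DD_j}m_n(I)\lesssim2^{j(d-1)}.
\]
This implies the estimate.

If $\lambda>1$, take $\ell=0$. By H\"older's inequality,
\begin{equation}\label{eq:shell}
 \sum_{n\in\Lambda_Q}|a_n|\lesssim Q^{d(1-1/\lambda)}Q^{-1/\lambda}=Q^{-b},\qquad b=\frac{d+1}\lambda-d>0.
\end{equation}
Fix an integer $B>v\max\{1,1/b\}$. Discard the terms with $|n|\ge2^{Bj}$, and then those with $|a_n|\le2^{-(d+1)Bj}$. The moduli of the discarded coefficients add up to $O(2^{-bBj}+2^{-Bj})$, which is at most $2^{-jv}/2$ for large $j$. The remaining frequencies fall into $O(j^2)$ classes
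\[
 S_{i,k}=\{n\in\Lambda_{2^i}:2^{-k-1}<|a_n|\le2^{-k}\},\qquad 0\le i<Bj,\quad k<(d+1)Bj,
\]
and each class satisfies $2^i\,\#S_{i,k}\,2^{-k\lambda}\lesssim1$. If $\osc(f,I)>2^{-jv}$, then for one of these classes the function $2^k\sum_{n\in S_{i,k}}a_n\psi(n\cdot x)$ has oscillation greater than $V=cj^{-2}2^{k-jv}$ on $I$, where $c>0$ is fixed. By Proposition~\ref{prop:block}, for any $\kappa>0$, this happens for at most a constant times
\[
 2^{(B+1)j\kappa}\,2^{j(d-1)}\,2^i\,\#S_{i,k}\,V^{-\lambda}
 \lesssim j^{2\lambda}2^{j(d-1+\lambda v+(B+1)\kappa)}
\]
cubes. Sum over the classes and choose $\kappa<\varepsilon/(B+1)$.
\end{proof}

\section{Spectra and classes of coefficients}\label{sec:spectra}
By \eqref{eq:shell}, any sequence with $\gamma(a)<1+1/d$ is summable. The condition on the index is therefore the only hypothesis of the next theorem.

\begin{theorem}\label{thm:main}
Let $f$ be given by \eqref{eq:def}, with $0<\gamma=\gamma(a)<1+1/d$. For every nonempty open set $U\subset\R^d$,
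\[
 \dim_H\{x\in U:h_f(x)=u\}=d-1+\gamma u\qquad(0\le u\le1/\gamma).
\]
Moreover, $h_f(x)=H(x)=1/\gamma$ for almost every $x$, and
\[
 \HH^{d-1+\gamma u}\bigl(\{x\in U:h_f(x)=H(x)=u\}\bigr)=\infty\qquad(0<u<1/\gamma).
\]
\end{theorem}
\begin{proof}
We first bound the sublevel sets. Fix $\gamma<\lambda<1+1/d$ and $v>0$, and let $\mathcal B_j$ be the family of cubes counted in Corollary~\ref{cor:badcubes}. Let $x\in(0,1)^d$, and suppose that for all large $j$,
\begin{equation}\label{eq:far}
 |I|+\dist(x,I)>2^{1-j}\qquad(I\in\mathcal B_j).
\end{equation}
If $2^{-j-1}<|y-x|\le2^{-j}$ with $j$ large, then $x$ and $y$ lie in two cubes of $\DD_j$ that have a common point. Both cubes are within distance $2^{-j}$ of $x$, so neither belongs to $\mathcal B_j$. Consequently
\[
 |f(y)-f(x)-\ell(y-x)|\le2\cdot2^{-jv}\lesssim|y-x|^v,
\]
and $h_f(x)\ge v$. The points for which \eqref{eq:far} fails at order $j$ are covered by $\#\mathcal B_j$ cubes of side $3\cdot2^{-j}$. By Corollary~\ref{cor:badcubes}, those for which it fails infinitely often form a set of dimension at most $d-1+\lambda v$. The function $f$ is periodic and the boundary of $[0,1]^d$ has dimension $d-1$. Letting $\lambda\downarrow\gamma$ and $v\downarrow u$, we obtain
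\begin{equation}\label{eq:sublevels}
 \dim_H\{h_f\le u\}\le d-1+\gamma u\qquad(u\ge0).
\end{equation}

By Lemma~\ref{lem:index}, we have $\gamma(A)=\gamma$, so Proposition~\ref{prop:H} applies. Let $0<u<1/\gamma$. The set $U\cap\{H\le u\}$ has infinite $\HH^{d-1+\gamma u}$ measure. By \eqref{eq:sublevels}, the set $\{h_f<u\}$ is a countable union of sets of dimension less than $d-1+\gamma u$, and is thus null for this measure. At every point of the difference, Lemma~\ref{lem:jump} gives $u\le h_f\le H\le u$. This proves the last assertion and, together with \eqref{eq:sublevels}, the dimension formula for $0<u<1/\gamma$.

For the endpoints, \eqref{eq:sublevels} shows that $\{h_f<1/\gamma\}$ is Lebesgue null. Since $h_f\le H=1/\gamma$ almost everywhere, equality holds almost everywhere. Finally, $U$ meets a hyperplane on which $h_f=H=0$, and $\dim_H\{h_f=0\}\le d-1$ by \eqref{eq:sublevels}.
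\end{proof}

For instance, let $d=1$ and $a_n=c_nn^{-\sigma}$, where $\sigma>1$ and $c$ is the M\"obius function, the von Mangoldt function, or any sequence of signs. Then $\gamma=2/\sigma$, the exponent is $\sigma/2$ almost everywhere, and $D_f(u)=2u/\sigma$ on $[0,\sigma/2]$. A lower bound on all the jumps excludes larger exponents and completes the spectrum.

\begin{corollary}\label{cor:power}
Let $\sigma>d$, and suppose that $|a_n|\lesssim|n|^{-\sigma}$ and $|A_n|\gtrsim|n|^{-\sigma}$ for all $n\in\Lambda$. Then
\begin{equation}\label{eq:fullspectrum}
 D_f(u)=
 \begin{cases}
 \displaystyle d-1+\frac{d+1}\sigma\,u&\text{if }\displaystyle0\le u\le\frac\sigma{d+1}\\
 -\infty&\text{otherwise}.
 \end{cases}
\end{equation}
\end{corollary}
\begin{proof}
We have $\gamma(a)\le(d+1)/\sigma\le\gamma(A)$, so Lemma~\ref{lem:index} gives $\gamma(a)=(d+1)/\sigma<1+1/d$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:jump}, it remains to check that $H(x)\le\sigma/(d+1)$ for every $x$. For each integer $X\ge1$, Dirichlet's theorem provides $q\in\Lambda$ and $p\in\Z$ with $|q|\le X$ and $|q\cdot x-p|\le X^{-d}$. We may assume that $\gcd(p,q)=1$, so that $\delta_q(x)\le X^{-d}/|q|$. If $\sigma/(d+1)<u<H(x)$, then
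\[
 |q|^{-\sigma}\lesssim(X^d|q|)^{-u}\le|q|^{-(d+1)u}.
\]
The outer terms show that $|q|$ is bounded independently of $X$. The first inequality then fails for large $X$.
\end{proof}

\begin{corollary}\label{cor:examples}
Let $\sigma>d$ and $|c_n|=1$ for all $n\in\Lambda$. Formula \eqref{eq:fullspectrum} holds in each of the following cases.
\begin{enumerate}
\item $d\ge2$ and $a_n=c_n\|n\|^{-\sigma}$, where $\|\cdot\|$ is any norm.
\item $d=1$ and $a_n=c_nn^{-\sigma}$, where $c$ is completely multiplicative.
\end{enumerate}
In particular, for $\RE s>1$, the spectrum of $\Hecke_s$ is $2u/\RE s$ on $[0,\frac12\RE s]$ and $-\infty$ elsewhere.
\end{corollary}
\begin{proof}
In the first case, $|A_n|\ge(2-\zeta(\sigma))\|n\|^{-\sigma}$ and $\zeta(\sigma)<\zeta(2)<2$. In the second, $A_n=a_n\sum_lc_ll^{-\sigma}$, and this sum is nonzero by its Euler product. Hecke's function corresponds to $\sigma=\RE s$ and $c_n=n^{\sigma-s}$.
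\end{proof}

\section{Hecke's function}\label{sec:hecke}
In this section $d=1$ and $\Psi_M(x)=\sum_{m=1}^M\psi(mx)$. Estimating $\Psi_M$ amounts to counting lattice points in a triangle, as in the work of Hardy and Littlewood \cite{HL}. We apply this to its increments and keep track of the quantity $|I|+\dist(p/q,I)$, where $I$ is the segment of the increment and $p/q$ is a nearby fraction.

\begin{lemma}\label{lem:triangle}
Let $x,y\in\R$ with $0<t=|y-x|\le1$. There is a reduced fraction $p/q$, with $1\le q\le t^{-1/2}$, such that
\[
 |\Psi_M(y)-\Psi_M(x)|\lesssim\frac Mq\cdot\frac t{t+|x-p/q|}
\]
for all integers $M\ge t^{-1/2}$. The implied constant is absolute.
\end{lemma}
\begin{proof}
Since $\Psi_M$ is odd, we may assume that $x<y$. By Dirichlet's theorem, there is a reduced fraction with $1\le q\le t^{-1/2}$ and $|qx-p|\le t^{1/2}$. Put $\rho=t+|x-p/q|$, so that $q\rho\le2t^{1/2}$.

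Let $\Delta$ be the triangle with vertices $(0,0)$, $(M,Mx)$ and $(M,My)$. Its area is $tM^2/2$. The difference $\psi(my)-\psi(mx)$ equals $mt$ minus the number of integers in $[mx,my]$, endpoints being counted with weight $1/2$. Hence
\[
 \Psi_M(y)-\Psi_M(x)=\frac{tM^2}2+\frac{tM}2-\NN,
\]
where $\NN$ counts the lattice points of $\Delta$, with weight $1$ in the interior and weights in $[0,1]$ on the boundary.

Apply a matrix of $\mathrm{SL}_2(\Z)$ with second row $(-p,q)$. It preserves the lattice and the area, and sends the vertices to heights $0$, $M(qx-p)$ and $M(qy-p)$. The larger of $|x-p/q|$ and $|y-p/q|$ lies between $\rho/3$ and $\rho$. The difference $Z$ between the extreme heights therefore satisfies $Mq\rho/3\le Z\le2Mq\rho$. Let $\varphi(z)$ be the length of the horizontal section at height $z$. This is a tent function, possibly with a vertical side, whose integral is $tM^2/2$ and whose base has length $Z$. Thus
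\[
 \max\varphi=\frac{tM^2}Z\le\frac{3Mt}{q\rho}.
\]
An integer height $z$ strictly between the extreme heights contributes $\varphi(z)+O(1)$ to $\NN$, and an extreme height contributes at most $\max\varphi+1$. Since $\varphi$ is unimodal, $\sum_{z\in\Z}\varphi(z)$ differs from its integral by at most $2\max\varphi$. It follows that
\[
 |\Psi_M(y)-\Psi_M(x)|\lesssim\frac{Mt}{q\rho}+Mq\rho+1+Mt.
\]
Each of the last three terms is $O(Mt^{1/2})$, and $Mt^{1/2}\le2Mt/(q\rho)$.
\end{proof}

For irrational $x$, let $w(x)\in[2,\infty]$ be the irrationality exponent, that is, the supremum of the $w$ such that $|x-p/q|<q^{-w}$ for infinitely many fractions.

\begin{theorem}\label{thm:hecke}
Let $\sigma=\RE s>1$. The exponent of $\Hecke_s$ is zero at rational points, and
\[
 h_{\Hecke_s}(x)=\frac\sigma{w(x)}
\]
for every irrational $x$. In particular, $h_{\Hecke_s}=H$ everywhere.
\end{theorem}
\begin{proof}
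We have $A_q=\zeta(s)q^{-s}$ and $\zeta(s)\ne0$. Thus $H$ vanishes at rational points, and $H(x)\le\sigma/w(x)$ otherwise. By Lemma~\ref{lem:jump}, it suffices to prove that $h_{\Hecke_s}(x)\ge\sigma/w$ when $x$ is irrational and $w(x)<w<\infty$. In that case $w>2$ and
\begin{equation}\label{eq:dioph}
 q^{-1}\lesssim|x-p/q|^{1/w}
\end{equation}
for all fractions $p/q$. Partial summation gives
\[
 \Hecke_s=\sum_{M\ge1}b_M\Psi_M,\qquad b_M=M^{-s}-(M+1)^{-s}=O(M^{-\sigma-1}).
\]

Let $0<t=|y-x|<1$. For the fraction of Lemma~\ref{lem:triangle} and $\rho=t+|x-p/q|$, inequality \eqref{eq:dioph} gives $t/(q\rho)\lesssim t\rho^{1/w-1}\le t^{1/w}$. Hence
\[
 \sum_{M\ge t^{-1/2}}|b_M||\Psi_M(y)-\Psi_M(x)|
 \lesssim t^{1/w}\sum_{M\ge t^{-1/2}}M^{-\sigma}
 \lesssim t^{1/w+(\sigma-1)/2}\le t^{\sigma/w}.
\]

Let $q_0$ be the least denominator of a rational in the closed segment joining $x$ and $y$. By \eqref{eq:dioph}, we have $q_0^{-1}\lesssim t^{1/w}$. If $M<t^{-1/2}$, this segment contains at most one rational with denominator at most $M$, since two of them are at least $M^{-2}$ apart. Therefore
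\[
 \Bigl|\Psi_M(y)-\Psi_M(x)-\frac{M(M+1)}2(y-x)\Bigr|\le\Bigl\lfloor\frac M{q_0}\Bigr\rfloor.
\]
As $\sum_M|b_M|\lfloor M/q_0\rfloor\lesssim q_0^{-\sigma}\lesssim t^{\sigma/w}$, we arrive at
\[
 \Hecke_s(y)-\Hecke_s(x)=(y-x)\sum_{M<t^{-1/2}}b_M\frac{M(M+1)}2+O(t^{\sigma/w}).
\]
If $\sigma\le2$, the first term on the right is $O(t^{\sigma/2}\log(2/t))$. If $\sigma>2$, it equals $c(y-x)+O(t^{\sigma/2})$, where $c$ is the sum of the full series. Since $w>2$, both cases give $h_{\Hecke_s}(x)\ge\sigma/w$.
\end{proof}

\section{An explicit family beyond the threshold}\label{sec:family}
We now construct series with small jumps and large oscillations. For an integer $M\ge1$, define
\[
 g_M=\Psi_{2M}-2\Psi_M\quad\text{if }d=1,\qquad
 g_M(x)=\sum_{\substack{m\in\{1,\ldots,M\}^d\\\gcd(m)=1}}\psi(m\cdot x)\quad\text{if }d\ge2.
\]
Let $b_m$ be the coefficients of $g_M$, and $B_q$ its jump coefficients. If $d\ge2$, then $B_q=b_q$. If $d=1$, then $B_q=\lfloor2M/q\rfloor-2\lfloor M/q\rfloor$, the expression familiar from Chebyshev's estimates for primes. In both cases $b_m\in\{0,\pm1\}$ and $B_q\in\{0,1\}$. Each of the two sequences has $\asymp M^d$ nonzero terms, all with index of norm at most $2M$. Moreover,
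\begin{equation}\label{eq:gM}
 \sup|g_M|\lesssim M^d,\qquad\osc(g_M,[0,1]^d)\gtrsim M^d.
\end{equation}
Indeed, $g_M(0)=0$. If $d=1$, then $g_M(x)=M^2x$ for $0<x<1/(2M)$. If $d\ge2$, every term tends to $-1/2$ as $x\to0$ with positive coordinates.

Fix real parameters $s\ge d$ and $\nu\ge0$. Let $M_k=2^{(k!)^2}$, let $N_k$ be the least power of two not smaller than $M_k^{\nu+1/k}$, and put $\beta_k=M_k^{-s}/M_{k-1}$. Throughout this section,
\[
 f=\sum_{k\ge2}f_k,\qquad f_k(x)=\beta_kg_{M_k}(N_kx).
\]
We have $N_k=M_k^{\nu+o(1)}$, $\beta_k=M_k^{-s+o(1)}$, and $N_{k+1}>2M_kN_k$ for $k\ge2$. The functions $f_k$ thus have disjoint sets of frequencies. Since $\sum_k\beta_kM_k^d$ converges, $f$ is of the form \eqref{eq:def}.

\begin{lemma}\label{lem:familyindex}
One has $\gamma(a)=\gamma(A)=(d+1+\nu)/s$.
\end{lemma}
\begin{proof}
Let $a^{(k)}$ and $A^{(k)}$ be the coefficients and the jump coefficients of $f_k$. Put $c=\gcd(N_k,q)$. The vector $lq$ belongs to $N_k\Z^d$ exactly when $N_k/c$ divides $l$, so $A_q^{(k)}=\beta_kB_{q/c}\in\{0,\beta_k\}$. The divisors $c$ of $N_k$ add up to less than $2N_k$. Using all of them for the upper bound and $c=N_k$ for the lower bound, we obtain
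\[
 \sum_q|q|\bigl(A_q^{(k)}\bigr)^\lambda\asymp N_kM_k^{d+1}\beta_k^\lambda=M_k^{d+1+\nu-s\lambda+o(1)}.
\]
The sum $\sum_n|n||a_n^{(k)}|^\lambda$ has the same order of magnitude. The sequences $a^{(k)}$ have disjoint supports, and $\sup_kA_q^{(k)}\le A_q\le\sup_k2^kA_q^{(k)}$. Both indices are therefore equal to $(d+1+\nu)/s$.
\end{proof}

\begin{proposition}\label{prop:critical}
Let $d\ge1$ and $1+1/d\le\gamma<\infty$. For $s=d$ and $\nu=d\gamma-d-1$, the series $f$ satisfies $\gamma(a)=\gamma(A)=\gamma$. Its jump exponent is $1/\gamma$ almost everywhere, whereas $h_f(x)=0$ for every $x\in\R^d$.
\end{proposition}
\begin{proof}
The statements on the indices and on $H$ follow from Lemma~\ref{lem:familyindex} and Proposition~\ref{prop:H}. Fix $x$, let $k$ be large and write $N=N_k$. Since $N\ge M_{k-1}^k$, both $M_{k-1}$ and $N_{k-1}$ are $N^{o(1)}$. The sum $F=f_2+\cdots+f_{k-1}$ has $N^{o(1)}$ frequencies $n$, each of norm $N^{o(1)}$. Only $N^{o(1)}$ of the corresponding hyperplanes $n\cdot y=p$, $p\in\Z$, pass within distance $1$ of $x$.

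There are $\asymp N^{d/2}$ closed cubes of the grid $N^{-1}\Z^d$ within distance $N^{-1/2}$ of $x$, and a hyperplane meets $O(N^{(d-1)/2})$ of them. One of these cubes, say $I$, therefore avoids all the above hyperplanes. On $I$, the function $F$ is affine and has oscillation at most $N^{-1+o(1)}$. By \eqref{eq:gM}, we have $\osc(f_k,I)\gtrsim1/M_{k-1}$, while $\sum_{i>k}\sup|f_i|\lesssim1/M_k$. Thus
\[
 \osc(f,I)\gtrsim1/M_{k-1}=N^{-o(1)},\qquad|I|+\dist(x,I)\le2N^{-1/2}.
\]
This is incompatible with a bound $|f(y)-f(x)|\lesssim|y-x|^u$ for any $u>0$.
\end{proof}

For the rest of the section, let $d=1$, $s>1$ and $\nu>2s-2$. Then $\gamma=(\nu+2)/s>2$, and the numbers
\[
 u_0=\frac{s-1}{\nu+1},\qquad u_1=\frac{s-1}\nu
\]
satisfy $0<u_0<u_1<1/\gamma$. Between consecutive fractions with denominator at most $2M$, the function $g_M$ is affine with slope $M^2$. At these fractions it jumps by $0$ or $-1$ and takes the mean of its one-sided limits. They are at least $(2M)^{-2}$ apart, so
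\begin{equation}\label{eq:coarse}
 |g_M(Y)-g_M(X)|\le1+5M^2|Y-X|.
\end{equation}
Let $\II_k$ be the family of intervals
\[
 I=\Bigl(\frac p{qN_k},\frac p{qN_k}+\frac1{2qM_kN_k}\Bigr),\qquad p\in\Z,\quad1\le q\le M_k.
\]
Such an interval contains no point $p'/(q'N_k)$ with $1\le q'\le2M_k$. Hence $f_k$ is affine on it and increases by $\omega(I)=\beta_kM_k/(2q)\le1$. Following \cite{Nicolay}, we compare this oscillation with the length of $I$ plus its distance to $x$:
\[
 G(x)=\sup\bigl\{u>0:\exists C\ \forall k\ge2\ \forall I\in\II_k,\ \omega(I)\le C(|I|+\dist(x,I))^u\bigr\}.
\]
If $u<u_0$, then $\omega(I)|I|^{-u}\le M_k^{1-s+(1+\nu)u+o(1)}$ is bounded. On the other hand, some $I\in\II_k$ with $q=1$ satisfies $|I|+\dist(x,I)\le2/N_k$, and for this interval $\omega(I)=N_k^{-u_1+o(1)}$. Thus $u_0\le G(x)\le u_1$ for every $x$.

\begin{proposition}\label{prop:family}
For every $x\in\R$, one has $h_f(x)=\min\{H(x),G(x)\}$. Moreover, $h_f=u_1$ almost everywhere and
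\[
 D_f(u)=
 \begin{cases}
 \gamma u&\text{if }0\le u<u_0\\
 u/u_1&\text{if }u_0\le u\le u_1\\
 -\infty&\text{otherwise}.
 \end{cases}
\]
\end{proposition}
\begin{proof}
Let $I\in\II_k$. For $i\le k$, the integer $N_i$ divides $N_k$, so $f_i$ is affine on $I$ with positive slope. The later terms satisfy $\sum_{i>k}\sup|f_i|\lesssim M_{k+1}^{1-s}=o(\beta_k)$, and $\omega(I)\ge\beta_k/2$. Hence $\osc(f,I)\ge\omega(I)/2$ for large $k$. If $0<u<\min\{h_f(x),1\}$, then $|f(y)-f(x)|\lesssim|y-x|^u$ for all $y$, and it follows that $G(x)\ge u$. Since $G(x)<1$, this and Lemma~\ref{lem:jump} give $h_f(x)\le\min\{H(x),G(x)\}$.

Conversely, let $0<u<\min\{H(x),G(x)\}$, so that $u<1/\gamma$. We claim that
\begin{equation}\label{eq:each}
 |f_k(y)-f_k(x)|\lesssim|y-x|^u
\end{equation}
uniformly in $k$ and $y$. Omit the index $k$ from $M_k$, $N_k$ and $\beta_k$, and put $t=N|y-x|$. By periodicity, we may assume that $0<t\le1$.

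Suppose first that $t<M^{-2}$. If the closed segment joining $x$ and $y$ contains a discontinuity of $f_k$, with reduced denominator $q$, then $\beta\le A_q\lesssim\delta_q(x)^u\le|y-x|^u$. The claim then follows from \eqref{eq:coarse}. If it contains none, the increment has modulus
\[
 \beta M^2t\le\beta(M^2t)^u=\beta(M^2N)^u|y-x|^u,
\]
and $\beta(M^2N)^u$ is bounded because $u<1/\gamma$.

Suppose next that $t\ge M^{-2}$. Let $p/q$ be given by Lemma~\ref{lem:triangle} for the points $Nx$ and $Ny$, so that $q\le M$, and put $\rho=t+|Nx-p/q|$. We apply that lemma to $\Psi_M$ and $\Psi_{2M}$, and we also use \eqref{eq:coarse}. This gives
\[
 |f_k(y)-f_k(x)|\lesssim\frac{\beta M}q\,t\min\Bigl\{\frac1\rho,qM\Bigr\}
 \lesssim\frac{\beta M}q\cdot\frac t{\rho'},\qquad\rho'=\rho+\frac1{qM}.
\]
The interval $I\in\II_k$ attached to $(p,q)$ satisfies $|I|+\dist(x,I)\le\rho'/N$. As $u<G(x)$, we have $\beta M/q\lesssim(\rho'/N)^u$. The increment is thus $\lesssim(\rho'/N)^ut/\rho'\le(t/N)^u$, which proves \eqref{eq:each}.

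Since $\sup|f_k|\lesssim M_k^{1-s}$, estimate \eqref{eq:each} implies, for $0<\kappa<1$,
\[
 |f(y)-f(x)|\lesssim|y-x|^{(1-\kappa)u}\sum_kM_k^{(1-s)\kappa}\lesssim|y-x|^{(1-\kappa)u}.
\]
Hence $h_f(x)\ge u$, and the pointwise formula is established.

We turn to the spectrum. There is no exponent above $u_1$. For $u<u_0$, the set $\{h_f=u\}$ equals $\{H=u\}$. Its dimension is $\gamma u$ by Proposition~\ref{prop:H}, since $\{H<u\}$ is $\HH^{\gamma u}$-null.

If $x\in[0,1]$ and $G(x)<v$, then for infinitely many $k$ the point $x$ is within distance $\omega(I)^{1/v}$ of the left endpoint of some $I\in\II_k$. For given $k$ and $q$, there are $O(qN_k)$ such endpoints to consider. If $\lambda>1/u_1$, then $\lambda>2$ and
\[
 \sum_k\sum_{q\le M_k}qN_k\Bigl(\frac{\beta_kM_k}q\Bigr)^\lambda
 \lesssim\sum_kM_k^{\nu-(s-1)\lambda+o(1)}<\infty.
\]
Thus $\dim_H\{G<v\}\le v/u_1$. Together with Proposition~\ref{prop:H} and $\gamma<1/u_1$, this gives
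\begin{equation}\label{eq:familyupper}
 \dim_H\{h_f\le u\}\le u/u_1\qquad(u\ge0).
\end{equation}
In particular, $h_f=u_1$ almost everywhere.

Finally, let $u_0\le u<u_1$ and $\theta=u/u_1$. The intervals $B(p/N_k,1/N_k)$, $p\in\Z$, cover $\R$ for each $k$. By mass transference, the set
\[
 Z=\limsup_k\bigcup_{|p|\le kN_k}B\bigl(p/N_k,N_k^{-1/\theta}\bigr)
\]
has infinite $\HH^\theta$ measure. The intervals $I\in\II_k$ with $q=1$ have $\omega(I)=N_k^{-u_1+o(1)}$ and
\[
 |I|=N_k^{-u_1/u_0+o(1)}\le N_k^{-1/\theta+o(1)}.
\]
Hence $h_f\le G\le\theta u_1=u$ on $Z$. The set $\{h_f<u\}$ is $\HH^\theta$-null by \eqref{eq:familyupper}, and so $D_f(u)=\theta$.
\end{proof}

For example,
\[
\begin{array}{c|c|c|c|c}
s&\nu&\gamma&\text{first segment}&\text{second segment}\\ \hline
2&4&3&3u\text{ on }[0,1/5)&4u\text{ on }[1/5,1/4]\\
2&6&4&4u\text{ on }[0,1/7)&6u\text{ on }[1/7,1/6]\\
3/2&4&4&4u\text{ on }[0,1/10)&8u\text{ on }[1/10,1/8]
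\end{array}
\]
The last two rows have the same index but different spectra and different almost everywhere exponents.

\section{Comparison with the results of Durand--Jaffard}\label{sec:comparison}
For series with sparse frequencies and without asymptotic cancellation of the jumps, Durand and Jaffard \cite[Sections~6 and~7]{DJ} show that the bound of Lemma~\ref{lem:jump} is attained and deduce the spectrum. Theorem~\ref{thm:main} replaces both assumptions by a bound on the index. Neither result contains the other, since a sparse series can have an arbitrarily large index. Proposition~\ref{prop:critical} shows that some assumption beyond the value of the index is needed as soon as $\gamma\ge1+1/d$.

They also observe \cite[Proposition~8]{DJ} that subtracting $\zeta(s)\psi$ from $\Hecke_s$ changes the exponent at the integers from $0$ to $s-1$. For real $s>2$, this value exceeds $1/\gamma=s/2$, while the index is unchanged. The range $0\le u\le1/\gamma$ of Theorem~\ref{thm:main} therefore cannot be enlarged under a hypothesis on the index alone. In their example, the departure from a linear spectrum is due to a countable set. In Section~\ref{sec:family}, the inequality $h_f<H$ holds almost everywhere, and the spectrum differs from that of $H$ on a whole interval.

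Theorem~\ref{thm:main} gives $h_f=H$ almost everywhere, and on a subset of full dimension of each level $u\le1/\gamma$. One might hope to obtain equality at every irrational point from a bound such as $|a_n|\le n^{-\sigma}$, and thus to recover Theorem~\ref{thm:hecke} from the size of the coefficients. This is not possible.

\begin{proposition}\label{prop:pointwise}
Let $d=1$, $1<\sigma<2$, and let $x$ be irrational with $w(x)=2$. There is a series \eqref{eq:def} with $|a_n|\le n^{-\sigma}$ for all $n$ such that
\[
 h_f(x)<\frac\sigma2\le H(x).
\]
\end{proposition}
\begin{proof}
Any such series has $|A_q|\le\zeta(\sigma)q^{-\sigma}$, and hence $H(x)\ge\sigma/2$. Fix $u$ with $\sigma-1<u<\sigma/2$. For $0<t\le1/4$, consider the linear functional on $\ell^\infty$
\[
 c\longmapsto t^{-u}\sum_{n\ge1}c_nn^{-\sigma}\bigl(\psi(nx+nt)-\psi(nx)\bigr).
\]
If $nt\le1/4$, the difference in parentheses is $nt$, $nt-1/2$ or $nt-1$, and its modulus is at least $nt$. The norm of the functional is therefore at least
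\[
 t^{1-u}\sum_{n\le1/(4t)}n^{1-\sigma}\gtrsim t^{\sigma-1-u},
\]
which is unbounded as $t\to0$. By the uniform boundedness principle, there is a sequence $c$ with $|c_n|\le1$ such that $t^{-u}|f(x+t)-f(x)|$ is unbounded when $a_n=c_nn^{-\sigma}$. Since $f$ is bounded and $u<1$, this gives $h_f(x)\le u$.
\end{proof}

Below the threshold, then, the jumps determine the dimensions of the level sets up to $1/\gamma$ without determining the sets themselves. For $1<\RE s<2$, the pointwise formula for $\Hecke_s$ uses the smoothness of the sequence $n^{-s}$, through partial summation, as well as its size.

\end{document}
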